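\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Hg}{\tilde{H}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lend}{{\vdash}}
\newcommand{\rend}{{\dashv}}
\newcommand{\blank}{{\square}}

\title[Cohomology of $k$-graph groupoids]{On the cohomology of higher-rank graphs and their path groupoids}
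\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in every degree and for all discrete coefficients, the cohomology of the path groupoid of a $k$-graph is a direct limit of cubical cohomology groups of higher-rank graphs. Hence every locally constant twist of the path groupoid comes from a twisted higher-rank graph, which is a converse to a theorem of Kumjian, Pask and Sims. We prove that the natural map from the $n$th cohomology of a $k$-graph to that of its groupoid is injective for all strongly connected $k$-graphs if and only if $n\le1$ or $n>k$. In each remaining degree there may be no injective homomorphism at all, and membership of the kernel is undecidable. We deduce that no algorithm decides whether a twisted $k$-graph $C^*$-algebra admits a diagonal-preserving isomorphism onto the untwisted one.
\end{abstract}

\maketitle

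\section{Introduction}

The higher-rank graphs, or $k$-graphs, of Kumjian and Pask \cite{KP} carry three cohomology theories. The cubical cohomology $H^*(\Lambda,A)$ of \cite{KPS1} is built from the commuting cubes of $\Lambda$, and is easily computed when $\Lambda$ is finite. The categorical cohomology is built from composable tuples of paths. The third is Renault's continuous cocycle cohomology $\Hg^*(\Gg_\Lambda,A)$ of the path groupoid \cite{Ren80}. In each theory, $\TT$-valued $2$-cocycles give rise to twisted $C^*$-algebras.

Kumjian, Pask and Sims \cite{KPS} proved that the first two theories agree in degrees at most two. They also constructed maps from these groups to $\Hg^n(\Gg_\Lambda,A)$, and so realised every twisted $k$-graph algebra as a twisted algebra of $\Gg_\Lambda$. They conjectured that in every degree the cohomology of $\Lambda$ embeds in that of $\Gg_\Lambda$. Gillaspy and Wu \cite{GW} have since identified the cubical and categorical groups in all degrees, so we need not distinguish between them. Less is known about the third theory. Gillaspy and Kumjian \cite{GK} constructed a map into the sheaf cohomology of $\Gg_\Lambda$ in every degree, and showed that the map of \cite{KPS} can fail to be injective in degree one. With constant coefficients that failure cannot occur for strongly connected $k$-graphs (Proposition~\ref{prp:low}). So it leaves the conjecture open for this class, and in particular for their twists.

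In this paper we extend the comparison to the groupoid. We begin in Section~\ref{sec:groupoid} with a small complex computing $\Hg^*(\Gg_\Lambda,A)$ for any topological abelian group $A$. It gives explicit maps $\Theta^n:H^n(\Lambda,A)\to\Hg^n(\Gg_\Lambda,A)$. This step is the cohomological counterpart of a computation of Farsi, Kumjian, Pask and Sims \cite[Section~6]{FKPS}; for $k=1$ see \cite{DKM}. In Theorem~\ref{thm:limit} we show that for every row-finite $k$-graph with no sources, every discrete $A$ and every $n$,
\[
\Hg^n(\Gg_\Lambda,A)\cong\varinjlim_{\Pp}H^n(\Gamma_\Pp,A).
\]
Here the $\Gamma_\Pp$ are higher-rank graphs whose groupoids are equivalent to $\Gg_\Lambda$. When $\Lambda$ is finite they can be taken to be its dual graphs \cite{APS}, and the formula is modelled on the Anderson--Putnam description of the cohomology of a tiling space \cite{AP}. For infinite $\Lambda$ we use graphs of rank $k+1$; we do not know whether rank $k$ would suffice. The theorem yields a converse to the groupoid model of \cite{KPS}: the twists of $\Gg_\Lambda$ that come from higher-rank graphs are, up to cohomology, exactly the locally constant ones (Corollary~\ref{cor:converse}).

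In the second half of the paper we ask how much is lost in the limit. Theorem~\ref{thm:range} settles the conjecture for strongly connected $k$-graphs in every rank and degree. It holds if $n\le1$ or $n>k$. If $2\le n\le k$, then there is an aperiodic $k$-graph with one vertex for which $\Theta^n$ is not injective for any nonzero $A$. There is another, with two vertices, for which $H^n(\Lambda,\ZZ)$ does not embed in $\Hg^n(\Gg_\Lambda,\ZZ)$ even as an abstract group.

Finally, in Section~\ref{sec:undecidable} we show that membership of $\ker\Theta^n$ is undecidable in each of these degrees, and draw a consequence for twisted $C^*$-algebras. For this we regard $2$-graphs with one vertex as reversible cellular automata. We borrow from Bennett \cite{Ben} the ideas of recording the history of a computation and of running it backwards, and from Kari and Ollinger \cite{KO} that of confining several heads to disjoint zones. Related undecidability results for conservation laws of cellular automata appear in \cite{FKT}.

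\section{Preliminaries}

\subsection{Higher-rank graphs}
We follow the notation of \cite{KP,KPS}. A \emph{$k$-graph} is a countable category $\Lambda$ with a functor $d:\Lambda\to\NN^k$ such that each path of degree $m+n$ is uniquely a product $\mu\nu$ with $d(\mu)=m$ and $d(\nu)=n$. We write $\Lambda^m=d^{-1}(m)$ and $|\lambda|=\sum_i d(\lambda)_i$, and $\lambda(m,n)$ is the segment of $\lambda$ between $m$ and $n$. \emph{All our $k$-graphs are row-finite with no sources}: each $v\Lambda^m$ is finite and nonempty. We call $\Lambda$ \emph{finite} if $\Lambda^0$ is finite, and \emph{strongly connected} if every $v\Lambda w$ is nonempty.

The infinite-path space $\Lambda^\infty$ has a basis of compact open cylinders $Z(\lambda)$, and carries shift maps $\sigma^m$ for $m\in\NN^k$. The path groupoid is
\[
\Gg_\Lambda=\{(x,m-n,y):\sigma^mx=\sigma^ny\}.
\]
It is an amenable Hausdorff \'etale groupoid with unit space $\Lambda^\infty$. We call $\Lambda$ \emph{aperiodic} if each $Z(v)$ contains a path whose shifts are all distinct. The units with trivial isotropy are then dense \cite[Proposition~4.5]{KP}.

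We write $B_2$ for the $1$-graph with one vertex and two edges $0,1$, and $Y=\{0,1\}^\NN$ for its infinite-path space.

\subsection{Cohomology and twists}\label{sec:recall}
Throughout, $A$ is a Hausdorff topological abelian group. For $I=\{i_1<\dots<i_n\}\subseteq\{1,\dots,k\}$ put $e_I=\sum_{i\in I}e_i$. The group $C^n(\Lambda,A)$ of cubical cochains consists of all $A$-valued functions on $\bigsqcup_{|I|=n}\Lambda^{e_I}$. For $\phi\in C^{n-1}(\Lambda,A)$ and $\lambda\in\Lambda^{e_I}$,
\[
\delta\phi(\lambda)=\sum_{j=1}^n(-1)^{j-1}\big(\phi(\lambda(e_{i_j},e_I))-\phi(\lambda(0,e_I-e_{i_j}))\big).
\]
The cocycles and cohomology groups are denoted $Z^n(\Lambda,A)$ and $H^n(\Lambda,A)$; they do not depend on the topology of $A$. The groups $\Hg^n(\Gg_\Lambda,A)$ are defined using continuous functions $\Gg_\Lambda^{(n)}\to A$ and the usual simplicial coboundary. As for any cosimplicial abelian group, it makes no difference whether cochains are normalised.

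We use the following results of \cite{KPS}. Each $\phi\in Z^2(\Lambda,A)$ determines a categorical cocycle $c_\phi$ such that
\begin{equation}\label{eq:cphi}
c_\phi(e,f)=0\quad\text{and}\quad c_\phi(f',e')=\phi(ef)
\end{equation}
whenever $ef=f'e'$ with $e,e'\in\Lambda^{e_i}$, $f,f'\in\Lambda^{e_j}$ and $i<j$ \cite[Theorem~3.16]{KPS}. Each categorical $2$-cocycle $c$ determines a locally constant groupoid cocycle $\omega_c$, denoted $\sigma_c$ there, which can be chosen so that
\begin{equation}\label{eq:omegac}
\omega_c\big((\mu\nu x,d(\mu),\nu x),(\nu x,d(\nu),x)\big)=c(\mu,\nu);
\end{equation}
see \cite[Lemmas 6.3 and 6.6, and the proof of Theorem~6.7]{KPS}. If $A=\TT$, then
\begin{equation}\label{eq:model}
C^*(\Lambda,c)\cong C^*(\Gg_\Lambda,\omega_c)=C^*_r(\Gg_\Lambda,\omega_c)
\end{equation}
by \cite[Corollaries 7.8 and 7.9]{KPS}. This isomorphism carries the \emph{diagonal}, which is the closed span of the projections $s_\lambda s_\lambda^*$, onto $C_0(\Lambda^\infty)$.

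\section{Groupoid cohomology}\label{sec:groupoid}

In this section we place the cubical complex inside a complex that computes the cohomology of the groupoid.

\begin{ntn}
For a function $f$ on $\Lambda^\infty$ let $T_if=f\circ\sigma^{e_i}$. Let $K^n(\Lambda,A)$ be the group of families $f=(f_I)_{|I|=n}$ of continuous functions $\Lambda^\infty\to A$. These groups form a complex under
\[
(\delta f)_I=\sum_{j}(-1)^{j-1}(T_{i_j}-1)f_{I\setminus\{i_j\}}.
\]
We regard $C^*(\Lambda,A)$ as a subcomplex by putting $\phi_I(x)=\phi(x(0,e_I))$.

Given $I$ with $|I|=n$, a permutation $\pi$ of $\{1,\dots,n\}$ and $x\in\Lambda^\infty$, put $m_j=e_{i_{\pi(1)}}+\dots+e_{i_{\pi(j)}}$. Let $\gamma_{I,\pi}(x)\in\Gg_\Lambda^{(n)}$ be the tuple whose $j$th entry is $(\sigma^{m_{j-1}}x,e_{i_{\pi(j)}},\sigma^{m_j}x)$. For a continuous $n$-cochain $\omega$ on $\Gg_\Lambda$ define
\[
(\Alt\omega)_I(x)=\sum_\pi\sgn(\pi)\,\omega(\gamma_{I,\pi}(x)).
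\]
In degree zero $\Alt$ is the identity.
\end{ntn}

\begin{prop}\label{prp:koszul}
For every $n$, the map $\Alt$ induces an isomorphism of $\Hg^n(\Gg_\Lambda,A)$ onto the $n$th cohomology group of $K^*(\Lambda,A)$.
\end{prop}
\begin{proof}
Write $\Gg=\Gg_\Lambda$ and $X=\Lambda^\infty$. We work with nondegenerate left modules over the convolution ring $\mathcal R=C_c(\Gg,\ZZ)$. The modules $D_n=C_c(\Gg^{(n+1)},\ZZ)$ form the bar resolution of $C_c(X,\ZZ)$; see \cite[Section~2]{DI}. Partition $\Gg^{(n)}$ into compact open sets on which the range map is injective. This exhibits $D_n$ as a direct sum of projective modules $\mathcal R1_U$ with $U\subseteq X$ compact open. We have $\operatorname{Hom}(\mathcal R1_U,C_c(X,A))=C(U,A)$. So the module maps $D_n\to C_c(X,A)$ correspond bijectively to the continuous $n$-cochains $\omega$, through
\[
\xi\longmapsto\Big(x\mapsto\sum_{r(g_0)=x}\xi(g_0,\dots,g_n)\,\omega(g_1,\dots,g_n)\Big),
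\]
with $\omega(s(g_0))$ in the sum if $n=0$. The dual of the bar differential is the usual coboundary.

The local homeomorphisms $t_i:(x,m,y)\mapsto(x,m+e_i,\sigma^{e_i}y)$ of $\Gg$ commute with each other and with left multiplication. Summing over their fibres gives commuting endomorphisms $t_i$ of the module $\mathcal R$. Let $P_n=\bigoplus_{|I|=n}\mathcal R$ be the Koszul complex of $t_1-1,\dots,t_k-1$. It consists of projective modules, and $\operatorname{Hom}(P_*,C_c(X,A))=K^*(\Lambda,A)$.

We claim that $P_*$ also resolves $C_c(X,\ZZ)$. These modules are the compactly supported sections of sheaves over the totally disconnected space $X$, so it suffices to check exactness on stalks. The stalk at $x$ is the Koszul complex of the free abelian group $\ZZ[r^{-1}(x)]$. Each $t_i$ acts as the identity on its homology, so the homology is unchanged when we invert the $t_i$. Consider the map $\ZZ[r^{-1}(x)]\to\ZZ[\ZZ^k]$ induced by $(x,m,y)\mapsto m$. Its image contains $1$. Its kernel is spanned by differences $(x,m,y)-(x,m,y')$, each of which is killed by a monomial in the $t_i$. So it becomes an isomorphism when the $t_i$ are inverted. The Koszul complex of $\ZZ[\ZZ^k]$ resolves $\ZZ$, and the claim follows.

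Define $P_n\to D_n$ on the summand indexed by $I$ by pushing forward along the maps $g\mapsto(g,\gamma_{I,\pi}(s(g)))$ and adding with signs $\sgn(\pi)$. Under the bar differential the interior faces cancel in pairs. The first faces with $\pi(1)=j$ contribute $(-1)^{j-1}t_{i_j}$, and the last faces with $\pi(n)=j$ contribute $(-1)^j$. So we have a chain map of projective resolutions which is the identity in degree zero, and it is therefore a homotopy equivalence. Its dual is $\Alt$.
\end{proof}

\begin{dfn}
We write $\Theta^n:H^n(\Lambda,A)\to\Hg^n(\Gg_\Lambda,A)$ for the map induced by the inclusion $C^*(\Lambda,A)\subseteq K^*(\Lambda,A)$ and Proposition~\ref{prp:koszul}.
\end{dfn}

The maps $\Theta^0$ and $\Theta^1$ are those described at the end of \cite[Section~6]{KPS}. By \eqref{eq:cphi} and \eqref{eq:omegac} we have $\Alt\omega_{c_\phi}=-\phi$, so
\begin{equation}\label{eq:agree}
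\Theta^2[\phi]=-[\omega_{c_\phi}].
\end{equation}
Thus $\Theta^2$ is, up to sign, the map of \cite[Theorem~6.5]{KPS}.

\section{Refinements of \texorpdfstring{$k$}{k}-graphs}

We now show that every locally constant cochain becomes cubical after a suitable change of graph.

\begin{dfn}
Let $\Gamma$ be a higher-rank graph. A \emph{Markov partition} for $\Gamma$ is a partition $\Pp$ of $\Gamma^\infty$ into nonempty compact open cells, each contained in some $Z(v)$, such that $\lambda U$ lies in a single cell whenever $U\in\Pp$ and $U\subseteq Z(s(\lambda))$. We put
\[
\Gamma_\Pp=\{(\lambda,U)\in\Gamma\times\Pp:U\subseteq Z(s(\lambda))\}.
\]
The pair $(\lambda,U)$ has degree $d(\lambda)$ and source $U$, and its range is the cell containing $\lambda U$. Composition is given by $(\lambda,U)(\mu,V)=(\lambda\mu,V)$.
\end{dfn}

For example, $\{Z(\mu):d(\mu)=p\}$ is a Markov partition, and the resulting graph is the dual graph $p\Gamma$ of \cite{APS}. The common refinement of two Markov partitions is a Markov partition. If $\Pp'$ refines $\Pp$, then inclusion of cells gives a morphism $\Gamma_{\Pp'}\to\Gamma_\Pp$. So the groups $H^n(\Gamma_\Pp,A)$ form a direct system.

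\begin{lem}\label{lem:refine}
The category $\Gamma_\Pp$ is a row-finite higher-rank graph with no sources, of the same rank as $\Gamma$. The morphism $(\lambda,U)\mapsto\lambda$ induces a shift-equivariant homeomorphism $\Gamma_\Pp^\infty\to\Gamma^\infty$ taking $Z((\lambda,U))$ to $\lambda U$. In particular $\Gg_{\Gamma_\Pp}\cong\Gg_\Gamma$.
\end{lem}
\begin{proof}
The only factorisation of $(\mu\nu,V)$ into paths of degrees $d(\mu)$ and $d(\nu)$ is $(\mu,U)(\nu,V)$, where $U$ is the cell containing $\nu V$. For fixed $m$, the sets $\lambda U$ with $(\lambda,U)\in\Gamma_\Pp^m$ form an open partition refining $\Pp$. Each cell contains a finite nonzero number of them, which proves the first assertion.

For $x\in\Gamma^\infty$ let $\hat x(m,n)=(x(m,n),U)$, where $U$ is the cell containing $\sigma^nx$. Then $x\mapsto\hat x$ is a continuous equivariant section of $\Gamma_\Pp^\infty\to\Gamma^\infty$. Suppose that $y\in\Gamma_\Pp^\infty$ lies over $x$, and has vertices $U_m$. For all $n\ge m$, the cell $U_m$ contains the nonempty subset $x(m,n)U_n$ of $Z(x(m,n))$. As $U_m$ is closed, it contains $\sigma^mx$. Hence $y=\hat x$, and the remaining assertions follow.
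\end{proof}

\begin{prop}\label{prp:limit}
Suppose that $\Gamma$ is finite, or that $\Gamma v$ is finite for every vertex $v$. If $A$ is discrete, then the maps $\Theta^n$ induce an isomorphism $\varinjlim_\Pp H^n(\Gamma_\Pp,A)\cong\Hg^n(\Gg_\Gamma,A)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:refine}, the $C^*(\Gamma_\Pp,A)$ form a directed family of subcomplexes of $K^*(\Gamma,A)$, and $C^*(\Gamma_\Pp,A)$ contains every family of functions that are constant on the cells of $\Pp$. Cohomology commutes with direct limits, so it is enough to show that these subcomplexes exhaust $K^*(\Gamma,A)$.

Fix $f\in K^n(\Gamma,A)$. Choose a partition $\Qq$ of $\Gamma^\infty$ into compact open sets on which all the $f_I$ are constant. We need a Markov partition refining $\Qq$. If $\Gamma$ is finite, take the cylinders of a sufficiently large degree. Otherwise, declare $x,y\in Z(v)$ equivalent if $\lambda x$ and $\lambda y$ lie in the same member of $\Qq$ for every $\lambda\in\Gamma v$. Since $\Gamma v$ is finite, the classes are compact and open. They refine $\Qq$, and prefixing a path preserves equivalence. So they form the required partition.
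\end{proof}

The second hypothesis can always be arranged, at the cost of one extra dimension.

\begin{lem}\label{lem:levels}
For each $k$-graph $\Lambda$ there is a $(k+1)$-graph $\tilde\Lambda$ such that every $\tilde\Lambda v$ is finite, and $\Gg_\Lambda$ is the reduction of $\Gg_{\tilde\Lambda}$ to a clopen set meeting every orbit. There is a continuous homomorphism $q:\Gg_{\tilde\Lambda}\to\Gg_\Lambda$ which is the identity on $\Gg_\Lambda$ and induces isomorphisms in cohomology.
\end{lem}
\begin{proof}
Choose finite sets $V_0\subseteq V_1\subseteq\cdots$ with union $\Lambda^0$ such that every edge with range in $V_j$ has source in $V_{j+1}$. Let
\[
\tilde\Lambda=\{(\lambda,j,t)\in\Lambda\times\NN\times\NN:r(\lambda)\in V_j\}.
\]
The triple $(\lambda,j,t)$ has degree $(d(\lambda),t)$, range $(r(\lambda),j,0)$ and source $(s(\lambda),j+|\lambda|+t,0)$. Composition is given by
\[
(\lambda,j,t)(\mu,j+|\lambda|+t,u)=(\lambda\mu,j,t+u).
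\]
The factorisation property, row-finiteness and the absence of sources are inherited from $\Lambda$. A path $(\lambda,j,t)$ with source $(v,l,0)$ has $j,|\lambda|,t\le l$ and $r(\lambda)\in V_l$, so there are finitely many of them.

The infinite paths are the pairs $(x,j)\in\Lambda^\infty\times\NN$ with $r(x)\in V_j$, and $\sigma^{(m,t)}(x,j)=(\sigma^mx,j+\sum_im_i+t)$. So $\Gg_{\tilde\Lambda}$ consists of the triples $((x,j),(m,t),(y,l))$ with $(x,m,y)\in\Gg_\Lambda$ and $t=l-j-\sum_im_i$. That is, it is the pullback of $\Gg_\Lambda$ along $(x,j)\mapsto x$. Let $q$ be the projection, and let $j(x)=\min\{j:r(x)\in V_j\}$. The set $\{(x,j(x)):x\in\Lambda^\infty\}$ is clopen and meets every orbit, and $q$ identifies the reduction to this set with $\Gg_\Lambda$. The elements over units of $\Gg_\Lambda$ that join $(x,j)$ to $(x,j(x))$ form a continuous natural transformation from the identity of $\Gg_{\tilde\Lambda}$ to $q$. This gives a cochain homotopy, so restriction to $\Gg_\Lambda$ is inverse to $q^*$ in cohomology.
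\end{proof}

\begin{thm}\label{thm:limit}
Let $\Lambda$ be a row-finite $k$-graph with no sources, and let $A$ be a discrete abelian group. For every $n\ge0$,
\[
\Hg^n(\Gg_\Lambda,A)\cong\varinjlim_\Pp H^n(\tilde\Lambda_\Pp,A),
\]
where $\Pp$ ranges over the Markov partitions for $\tilde\Lambda$. If $\Lambda$ is finite, then
\[
\Hg^n(\Gg_\Lambda,A)\cong\varinjlim_{p\in\NN^k}H^n(p\Lambda,A),
\]
and $\Theta^n$ is the canonical map from the term with $p=0$ to the limit.
\end{thm}
\begin{proof}
The first statement combines Lemma~\ref{lem:levels} and Proposition~\ref{prp:limit}. For the second, apply Proposition~\ref{prp:limit} to $\Lambda$, and note that by compactness the partitions into cylinders of a fixed degree are cofinal.
\end{proof}

\begin{cor}\label{cor:converse}
Let $\omega$ be a locally constant $\TT$-valued $2$-cocycle on $\Gg_\Lambda$. There are a $(k+1)$-graph $\Gamma$ with $\Gg_\Gamma=\Gg_{\tilde\Lambda}$ and a categorical cocycle $c$ on $\Gamma$ such that $[\omega_c]=q^*[\omega]$, and $C^*(\Gg_\Lambda,\omega)$ is a full corner of $C^*(\Gamma,c)$. If $\Lambda$ is finite, then $[\omega]=[\omega_c]$ for a cocycle $c$ on some $p\Lambda$, and $C^*(\Gg_\Lambda,\omega)\cong C^*(p\Lambda,c)$.
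\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:limit} to $\TT$ with the discrete topology, and use \eqref{eq:agree} to obtain $c$. Cohomologous cocycles give isomorphic $C^*$-algebras \cite[Proposition~II.1.2]{Ren80}, and reduction to a clopen set meeting every orbit gives a full corner. Now use \eqref{eq:model}.
\end{proof}

\begin{rmk}\label{rmk:notlc}
Every $\omega_c$ is locally constant, and a continuous twist need not be cohomologous to a locally constant one. To see this take $\Lambda=B_2\times B_2$. Define $f\in K^2(\Lambda,\TT)=C(Y\times Y,\TT)$ by $f(x,y)=\exp(\pi i2^{-m})$ if $x$ begins with $10^m1$ for some $m\ge1$, and $f(x,y)=1$ otherwise. The product of $f$ over a finite set permuted by both shifts depends only on the class of $f$. For the orbit of $((10^m)^\infty,0^\infty)$ it equals $\exp(\pi i2^{-m})$. For a locally constant function, all these products would lie in a finitely generated subgroup of $\TT$.
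\end{rmk}

\section{Strongly connected \texorpdfstring{$k$}{k}-graphs}

We turn to the injectivity of $\Theta^n$, beginning with the degrees in which it holds.

\begin{prop}\label{prp:low}
If $\Lambda$ is strongly connected, then $\Theta^0$ and $\Theta^1$ are injective.
\end{prop}
\begin{proof}
This is clear for $\Theta^0$. By \cite[Theorem~3.10]{KPS}, a cubical $1$-cocycle extends to a functor $c:\Lambda\to A$. If its class lies in $\ker\Theta^1$, then there is a function $b$ with $c(x(0,m))=b(\sigma^mx)-b(x)$ for all $x$ and $m$. Taking $x=\lambda\lambda\cdots$ shows that $c(\lambda)=0$ for every cycle $\lambda$ whose degree has no zero coordinate. Each vertex is the range of such a cycle $\lambda$, so any cycle $\mu$ at that vertex has $c(\mu)=c(\mu\lambda)-c(\lambda)=0$.

Fix a vertex $v_0$, choose $\lambda_v\in v_0\Lambda v$ for each $v$, and put $\beta(v)=c(\lambda_v)$. Given $\mu\in v\Lambda w$, choose $\nu\in w\Lambda v_0$. Comparing the cycles $\lambda_v\mu\nu$ and $\lambda_w\nu$ gives $c(\mu)=\beta(w)-\beta(v)$.
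\end{proof}

The next construction transports examples from rank and degree two to all higher ranks and degrees, and makes them aperiodic.

\begin{ntn}
Let $\Lambda$ be a $2$-graph and let $2\le n\le k$. Put
\[
\Lambda^{[k]}=\{(\lambda,w_1,\dots,w_k)\in\Lambda\times B_2\times\dots\times B_2:d(\lambda)=(|w_1|,|w_2|)\}.
\]
This is a $k$-graph with degree map $(|w_1|,\dots,|w_k|)$. It has the same vertices as $\Lambda$, and is strongly connected if $\Lambda$ is. Its infinite-path space is $\Lambda^\infty\times Y^k$, so it is aperiodic. For $\phi\in C^2(\Lambda,A)$, define $\phi^{[n]}\in C^n(\Lambda^{[k]},A)$ to be $\phi(\lambda)$ on cubes $(\lambda,w)$ of degree $e_1+\dots+e_n$, and zero on all other cubes.
\end{ntn}

\begin{lem}\label{lem:inflate}
The cochain $\phi^{[n]}$ is a cocycle. Its class vanishes if and only if $[\phi]=0$, and $\Theta^n[\phi^{[n]}]=0$ if and only if $\Theta^2[\phi]=0$.
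\end{lem}
\begin{proof}
Let $J=\{3,\dots,n\}$, and let $\mathbf0\in Y^k$ have all entries zero. Define maps $\iota:K^*(\Lambda,A)\to K^{*+n-2}(\Lambda^{[k]},A)$ and $\rho$ in the opposite direction by
\[
(\iota f)_{I\cup J}(x,y)=f_I(x)\quad\text{and}\quad(\rho F)_I(x)=F_{I\cup J}(x,\mathbf0)\qquad\text{for }I\subseteq\{1,2\},
\]
the other components of $\iota f$ being zero. For $i\ge3$, the shift $\sigma^{e_i}$ preserves the coordinate $x$ and fixes $(x,\mathbf0)$. So both maps commute with $\delta$. They preserve the cubical subcomplexes, $\rho\iota$ is the identity, and $\iota\phi=\phi^{[n]}$.
\end{proof}

The conjecture in \cite{KPS} asks only for some injective homomorphism. Torsion can prevent even this.

\begin{prop}\label{prp:torsion}
For each $k\ge2$ there is a strongly connected aperiodic $k$-graph $\Gamma$ with two vertices such that $H^n(\Gamma,\ZZ)$ has an element of order two for $2\le n\le k$, while every $\Hg^n(\Gg_\Gamma,\ZZ)$ is torsion-free.
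\end{prop}
\begin{proof}
Let $E$ be the $1$-graph with vertices $u,v$ and edges $a_0,a_1\in uEv$ and $b_0,b_1\in vEu$. Let $\alpha$ be the automorphism exchanging the subscripts. Let $\Lambda$ be the crossed-product $2$-graph \cite{FPS}: it is $E\times\NN$ with $(\mu,p)(\nu,q)=(\mu\alpha^p(\nu),p+q)$. We take $\Gamma=\Lambda^{[k]}$.

The squares of $\Lambda$ correspond to the edges $e$ of $E$. The $2$-coboundaries are the functions
\[
e\mapsto\beta(e)-\beta(\alpha(e))+\gamma(s(e))-\gamma(r(e)).
\]
Summing over the two $\alpha$-orbits of edges gives $H^2(\Lambda,\ZZ)\cong\ZZ^2/\ZZ(2,-2)$. By Lemma~\ref{lem:inflate}, this proves the first assertion.

For the second, let $t$ denote composition with the shift on $C(Y,\ZZ)$. The monomials $\prod_{i\in F}y_i$, with $F\subseteq\NN$ finite, form a basis of this group. So as a $\ZZ[t]$-module it is the direct sum of the trivial module $\ZZ$ and a free module. In particular $t-1$ has free kernel and cokernel. The complex $K^*(\Gamma,\ZZ)$ is the tensor product of $K^*(\Lambda^{[2]},\ZZ)$ with $k-2$ copies of $t-1:C(Y,\ZZ)\to C(Y,\ZZ)$. By the K\"unneth formula we may therefore assume that $k=2$.

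There is no torsion in degree zero. If $mf=\delta b$ with $m\ge1$ and $b\in K^0(\Gamma,\ZZ)$, then $b$ is shift-invariant modulo $m$. The orbits of $\Gg_\Gamma$ are dense, so $b$ is a constant plus $mb'$, and $f=\delta b'$. So there is no torsion in degree one. The same argument shows that $C(W,\ZZ)/\{b\circ S-b\}$ is torsion-free for any continuous map $S:W\to W$ with a dense orbit.

Now let $W=E^\infty\times Y$, with $S$ the product of the shifts. This is the edge shift of a strongly connected graph, so it has a dense orbit. Put $D=C(W,\ZZ)/\{b\circ S-b\}$. We have $\Gamma^\infty=W\times Y$, and
\[
\Hg^2(\Gg_\Gamma,\ZZ)\cong\operatorname{coker}\big(\alpha\otimes t-1:D\otimes C(Y,\ZZ)\to D\otimes C(Y,\ZZ)\big).
\]
Each summand $\ZZ[t]$ of $C(Y,\ZZ)$ contributes a copy of the torsion-free group $D$. The trivial summand contributes $D/(\alpha-1)D$. The involution $\alpha$ acts freely on $W$, so it has a clopen fundamental domain. Hence $f\mapsto f+f\circ\alpha$ identifies $C(W,\ZZ)/(\alpha-1)C(W,\ZZ)$ with $C(W/\alpha,\ZZ)$, compatibly with $S$. As $S$ has a dense orbit in $W/\alpha$, the group $D/(\alpha-1)D$ is torsion-free too.
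\end{proof}

\section{Reversible machines}

To handle all coefficient groups, including $\TT$, we associate a $2$-graph and a cocycle to a simple kind of machine. For sets of letters $L$ and $Q$, we write $LQ$ for the set of two-letter words $lq$.

\begin{dfn}
A \emph{machine} consists of disjoint finite sets $L$, $R$ and $Q=Q^{\rightarrow}\sqcup Q^{\leftarrow}$, together with:
\begin{enumerate}
\item an injective partial map from $Q^{\rightarrow}R\cup LQ^{\leftarrow}$ to $LQ^{\rightarrow}\cup Q^{\leftarrow}R$, written as a list of \emph{rules} $w\to w'$;
\item a set $F\subseteq Q^{\rightarrow}R\cup LQ^{\leftarrow}$ of \emph{rejecting words}, to which no rule applies; and
\item a \emph{start word} $w_0=\lend q_0\in LQ^{\rightarrow}$.
\end{enumerate}
We require that $q_0$ occur on the right of no rule, and that if $w\to w'$ and $w$ begins with $\lend$, then so does $w'$.
\end{dfn}

Fix a machine, and let $\Sigma=L\sqcup R\sqcup(Q\times\{\pm1\})$. For $w\in LQ\cup QR$, let $w^\varepsilon\in\Sigma^2$ be obtained by attaching the sign $\varepsilon$ to its letter from $Q$. Define an involution $g$ of $\Sigma^2$ as follows. It exchanges $w^\varepsilon$ and $(w')^\varepsilon$ for each rule $w\to w'$, it exchanges $w^+$ and $w^-$ for $w\in F\cup\{w_0\}$, and it fixes all other words.

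By \cite[Section~6]{KP} there is a $2$-graph $\Lambda$ with one vertex, edges $\mathbf b_\xi$ of degree $e_1$ and $\mathbf r_\xi$ of degree $e_2$ for $\xi\in\Sigma$, and factorisations
\[
\mathbf b_\xi\mathbf r_\eta=\mathbf r_{\xi'}\mathbf b_{\eta'}\quad\text{whenever }g(\xi\eta)=\xi'\eta'.
\]
Define $\phi\in Z^2(\Lambda,\ZZ)$ by $\phi(\mathbf b_\xi\mathbf r_\eta)=\varepsilon$ if $\xi\eta=w_0^\varepsilon$, and $\phi=0$ on all other squares.

\begin{ntn}
Let $\Omega=\Sigma^\ZZ$, with left shift $S$. Let $g_0:\Omega\to\Omega$ apply $g$ to all the pairs $x_{2i}x_{2i+1}$, and let $g_1$ apply it to all the pairs $x_{2i-1}x_{2i}$. The maps $\sigma_1=Sg_1$ and $\sigma_2=Sg_0$ are commuting homeomorphisms with product $S^2$. Put $\tau=\sigma_1^{-1}\sigma_2=g_1g_0$. Define $x^{(t)}$ for $t\in\ZZ$ by $x^{(0)}=x$, with $x^{(t+1)}=g_0x^{(t)}$ for even $t$ and $x^{(t+1)}=g_1x^{(t)}$ for odd $t$. Then
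\begin{equation}\label{eq:spacetime}
\sigma_1^i\sigma_2^jx=S^{i+j}x^{(j-i)}.
\end{equation}

The surjection $x\mapsto\mathbf b_{x_0}\mathbf r_{x_1}\mathbf b_{x_2}\mathbf r_{x_3}\cdots$ from $\Omega$ to $\Lambda^\infty$ intertwines $\sigma_i$ with $\sigma^{e_i}$. We use it to identify functions on $\Lambda^\infty$ with functions on $\Omega$ that depend only on the nonnegative coordinates. Then $\phi=1_{U^+}-1_{U^-}$, where $U^\varepsilon=\{x:x_0x_1=w_0^\varepsilon\}$. Let $U=U^+\cup U^-$.
\end{ntn}

Call an occurrence in $x\in\Omega$ of a letter from $Q\times\{\pm1\}$ a \emph{head}. Its \emph{zone} is the largest interval on which $x$ consists of letters from $L$, then that head, then letters from $R$. Distinct heads have disjoint zones. A pair changed by $g$ lies inside a zone, and the contents of that zone keep the form just described. In particular the first letter of a zone is never in $R$ and the last is never in $L$, so no zone can grow. Thus $g_0x$ and $g_1x$ have the same zones as $x$, and the contents of each zone evolve independently of the rest of $x$.

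Say that states in $Q^{\rightarrow}$ face right and states in $Q^{\leftarrow}$ face left. For $x\in U$, let $z_0$ be the contents of the zone of the head at position $1$, with the sign erased. If a rule applies to the pair formed in $z_j$ by the head and the letter it faces, let $z_{j+1}$ be the result. The sequence $z_0,z_1,\dots$ is the \emph{run} of $x$, and $\ell(x)\in\NN\cup\{\infty\}$ is its number of steps. A finite run \emph{rejects} if the final pair is in $F$, and \emph{stops} otherwise. The latter includes the case in which the head faces out of its zone.

\begin{lem}\label{lem:run}
Let $x\in U$ and put $\ell=\ell(x)$.
\begin{enumerate}
\item The $z_j$ are distinct, they agree at all positions $\le0$, and only $z_0$ contains $q_0$. For every $t\in\ZZ$, the unsigned contents of the zone in $x^{(t)}$ are one of the $z_j$.
\item We have $\tau^tx\notin U$ for $0<t\le\ell$. If $\ell<\infty$, then the zone in $\tau^{\ell+1}x$ contains $z_0$. Its sign is opposite to that of $x$ if the run stops, and equal to it if the run rejects.
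\end{enumerate}
\end{lem}
\begin{proof}
The requirements on the rules show that the head never passes the letter $\lend$ at position $0$, and that $q_0$ never reappears. For $j>0$, the head and the letter behind it form the right side of the rule just applied. So $z_j$ determines $z_{j-1}$, and the $z_j$ are distinct.

One of $g_0,g_1$ acts on the pair behind the head, and the other on the pair that it faces. The former takes $z_j$ to $z_{j-1}$ if $j>0$, and reverses the sign if $j=0$. The latter takes $z_j$ to $z_{j+1}$ if $j<\ell$. If $j=\ell$, it reverses the sign when the run rejects and does nothing when it stops. This proves (1). It also shows that the unsigned contents of the zone in $x^{(0)},x^{(1)},\dots,x^{(2\ell+2)}$ are
\[
z_0,z_0,z_1,\dots,z_\ell,z_\ell,\dots,z_1,z_0,
\]
the sequence never turning back if $\ell=\infty$. The sign changes at the first step, and changes once more exactly if the run rejects. Since $\tau^tx=x^{(2t)}$, this proves (2).
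\end{proof}

\begin{prop}\label{prp:machine}
Let $\Lambda$ and $\phi$ be associated to a machine.
\begin{enumerate}
\item If every run stops, then $\Theta^2[\phi]=0$ in $\Hg^2(\Gg_\Lambda,\ZZ)$.
\item If no run rejects, then $\Theta^2[\phi]=0$ in $\Hg^2(\Gg_\Lambda,\RR)$, where $\RR$ has its usual topology.
\item If some run rejects, then $\Theta^2[a\phi]\ne0$ in $\Hg^2(\Gg_\Lambda,A)$ for every $A$ and every nonzero $a\in A$.
\end{enumerate}
\end{prop}
\begin{proof}
The coboundaries in $K^2(\Lambda,A)$ are the functions $(T_1-1)f+(T_2-1)f'$. In particular $\phi$ is cohomologous to $T_2\phi$.

(1) For $\ell\in\NN$ let $U_\ell^\pm$ consist of the points of $U^\pm$ whose run stops after exactly $\ell$ steps, and let $U_\ell=U_\ell^+\cup U_\ell^-$. Membership of these sets depends only on $x_0,\dots,x_{\ell+2}$. The contents of a zone evolve bijectively, so Lemma~\ref{lem:run}(2) gives $\tau^{\ell+1}U_\ell^+=U_\ell^-$. It also shows that the sets $\tau^tU_\ell^+$, for $\ell\in\NN$ and $0\le t\le\ell$, are pairwise disjoint. Put
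\[
h_\ell=\sum_{t=0}^{\ell}1_{\tau^tU_\ell^+}.
\]
Throughout the evolution of a point of $U$, position $0$ holds $\lend$, and $g$ fixes every pair ending in $\lend$. So the nonnegative coordinates evolve independently of the others, in both directions of time. Hence $h_\ell\in C(\Lambda^\infty,\ZZ)$. We have $h_\ell-h_\ell\circ\tau^{-1}=\phi1_{U_\ell}$, and composing with $\sigma_2$ gives
\begin{equation}\label{eq:tower}
T_2(\phi1_{U_\ell})=(T_2-T_1)h_\ell.
\end{equation}
If every run stops, then by compactness $U$ is the union of finitely many $U_\ell$. So $T_2\phi$ is a coboundary.

(2) We average each relation \eqref{eq:tower} over a box whose size grows with $\ell$. Put $N_0=0$, and $N_m=|\Sigma|^{2^m}$ for $m\ge1$. The $z_j$ are distinct, so the zone of any $x\in U$ with $\ell(x)\ge N_m$ contains $[0,2^m]$. Let
\[
\phi_m=\phi1_{\{\ell\ge N_m\}},\qquad H_m=\sum_{N_m\le\ell<N_{m+1}}h_\ell,\qquad E_m=4^{-m}\sum_{0\le i,j<2^m}T_1^iT_2^j.
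\]
The functions $\phi_m$ and $H_m$ belong to $C(\Lambda^\infty,\ZZ)$ and are bounded by $1$, and $\phi_0=\phi$. Since no run rejects, \eqref{eq:tower} gives $T_2(\phi_m-\phi_{m+1})=(T_2-T_1)H_m$. We claim that
\begin{equation}\label{eq:sparse}
\|E_mH_m\|_\infty\le2\cdot2^{-m}\quad\text{and}\quad\big\|E_m|\phi_m|\big\|_\infty\le2\cdot4^{-m}.
\end{equation}

Fix $x\in\Omega$. Call $p\in\ZZ$ an \emph{anchor} if, for some $t\equiv p\pmod2$, the point $S^px^{(t)}$ lies in $U$ and has a run of at least $N_m$ steps. By \eqref{eq:spacetime}, if $\phi_m$ or $H_m$ is nonzero at $\sigma_1^i\sigma_2^jx$, then $i+j$ is an anchor. If $p$ is an anchor, then $[p,p+2^m]$ lies in a zone of $x$. By Lemma~\ref{lem:run}(1), the state $q_0$ can appear in that zone only at position $p+1$, so the zone has no other anchor. Hence distinct anchors are more than $2^m$ apart, and at most two of them have the form $i+j$ with $0\le i,j<2^m$. Each arises from at most $2^m$ pairs $(i,j)$, which gives the first estimate. The points $\sigma_1^i\sigma_2^jx$ with a given value of $i+j$ differ by powers $\tau^t$ with $|t|<2^m$, and $2^m-1\le N_m$. So by Lemma~\ref{lem:run}(2), $\phi_m$ is nonzero on at most one of them. This gives the second estimate.

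Now
\[
T_2E_m\phi_m-T_2E_{m+1}\phi_{m+1}=(T_2-T_1)E_mH_m+T_2(E_m-E_{m+1})\phi_{m+1},
\]
and
\[
E_m-E_{m+1}=\Big(\tfrac12(1-T_1^{2^m})+\tfrac14(1+T_1^{2^m})(1-T_2^{2^m})\Big)E_m.
\]
The operator $1-T_i^{2^m}$ is the product of $T_i-1$ with an operator of norm at most $2^m$, and $|\phi_{m+1}|\le|\phi_m|$. So \eqref{eq:sparse} gives $f_m,f_m'\in C(\Lambda^\infty,\RR)$, of norm at most $3\cdot2^{-m}$, such that
\[
T_2E_m\phi_m-T_2E_{m+1}\phi_{m+1}=(T_1-1)f_m+(T_2-1)f_m'.
\]
Since $E_m\phi_m\to0$ uniformly, summing over $m$ expresses $T_2\phi$ as a continuous coboundary.

(3) Take the finite word, beginning at position $0$, that is read by some rejecting run. Give its head the sign $+$, and append $\lend$ if necessary to make its length $N$ even. Let $x\in U^+$ be its periodic repetition. The run of $x$ rejects, say after $\ell$ steps. Then $S^Nx=x$, and $\tau^{\ell+1}x=x$ by Lemma~\ref{lem:run}(2). So the orbit $O$ of $x$ under $\sigma_1$ and $\sigma_2$ is finite.

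Suppose that $S^px^{(t)}\in U$ with $p\equiv t\pmod2$. By Lemma~\ref{lem:run}(1), $p$ is a multiple of $N$. So $t$ is even, and Lemma~\ref{lem:run}(2) gives $S^px^{(t)}=\tau^{t/2}x=x$. Thus $O\cap U=\{x\}$, and the sum of $a\phi$ over $O$ is $a$. The sum of any coboundary over $O$ is zero.
\end{proof}

\begin{example}\label{ex:seven}
Let $L=\{\lend,o\}$, $R=\{\blank\}$, $Q^{\rightarrow}=\{q_0\}$ and $Q^{\leftarrow}=\{q_1\}$. Take the single rule $q_0\blank\to q_1\blank$, and $F=\{oq_1\}$. The resulting $2$-graph has seven edges of each colour. Every run stops after at most one step, so $\Theta^2[a\phi]=0$ for all $A$ and all $a\in A$.

However, $[a\phi]\ne0$ in $H^2(\Lambda,A)$ unless $a=0$. Indeed, if $a\phi$ is a cubical coboundary, then there are $\beta,\gamma:\Sigma\to A$ with
\[
a\phi(\mathbf b_\xi\mathbf r_\eta)=\beta(\xi)+\gamma(\eta)-\gamma(\xi')-\beta(\eta')\quad\text{whenever }g(\xi\eta)=\xi'\eta'.
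\]
All words $\blank\eta$ are fixed by $g$, so $\gamma-\beta$ is constant, and we may assume that $\gamma=\beta$. The words $\lend q_0^+$, $q_0^\pm\blank$ and $oq_1^+$ now give
\[
a=\beta(q_0^+)-\beta(q_0^-)=\beta(q_1^+)-\beta(q_1^-)=0.
\]
\end{example}

\begin{thm}\label{thm:range}
Let $k\ge1$ and $n\ge0$, and let $A$ be a nonzero Hausdorff topological abelian group. The map $\Theta^n:H^n(\Lambda,A)\to\Hg^n(\Gg_\Lambda,A)$ is injective for every strongly connected $k$-graph $\Lambda$ if and only if $n\le1$ or $n>k$.

If $2\le n\le k$, then injectivity fails for an aperiodic $k$-graph with one vertex, which does not depend on $n$ or $A$. There is also a strongly connected aperiodic $k$-graph with two vertices for which no homomorphism $H^n(\Lambda,\ZZ)\to\Hg^n(\Gg_\Lambda,\ZZ)$ is injective.
\end{thm}
\begin{proof}
For $n\le1$ use Proposition~\ref{prp:low}, and for $n>k$ note that $H^n(\Lambda,A)=0$. For $2\le n\le k$ apply Lemma~\ref{lem:inflate} to Example~\ref{ex:seven}. The last statement follows from Proposition~\ref{prp:torsion}.
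\end{proof}

\section{Undecidability}\label{sec:undecidable}

We finish by showing that the kernel of $\Theta^n$ cannot be computed. Our Turing machines are deterministic, start on the first cell of a blank one-way infinite tape, move at each step, and never move off the tape. Each either accepts, rejects or runs forever. We use two standard facts: no recursive set contains every accepting machine and no rejecting one, and the set of machines that do not reject is not recursively enumerable.

\begin{thm}\label{thm:turing}
Fix $2\le n\le k$. From a Turing machine $M$ one can compute an aperiodic $k$-graph $\Lambda_M$ with one vertex and a cocycle $\phi_M\in Z^n(\Lambda_M,\ZZ)$ such that:
\begin{enumerate}
\item if $M$ accepts, then $\Theta^n[\phi_M]=0$ in $\Hg^n(\Gg_{\Lambda_M},\ZZ)$;
\item if $M$ does not reject, then $\Theta^n[\phi_M]=0$ in $\Hg^n(\Gg_{\Lambda_M},\RR)$; and
\item if $M$ rejects, then $\Theta^n[a\phi_M]\ne0$ for every $A$ and every nonzero $a\in A$.
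\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:inflate}, it suffices to construct a machine that satisfies the corresponding hypothesis of Proposition~\ref{prp:machine} in each of the three cases.

Write configurations of $M$ as sequences over the alphabet $\Delta$ consisting of the tape symbols and the \emph{active} letters, which are the pairs of a state and a tape symbol. The initial configuration is $\xi_000\cdots$, where $0$ is the blank symbol and $\xi_0$ is active. A step of $M$ rewrites the active letter and the neighbour towards which it moves. So the steps are described by a map $\mu:P\to\Delta^2$ with $P\subseteq\Delta^2$, where each $p\in P$ and each $\mu(p)$ contains exactly one active letter. A halting configuration contains no adjacent pair from $P$. Any other configuration reached after $t$ steps contains exactly one, and it lies within the first $t+2$ letters.

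Let $C=\Delta\times(P\sqcup\{*\})$; the second coordinate will store the history. Write $[b]$ for the first coordinate of $b\in C$, and $[bc]$ for the word $[b][c]$. Put $L=C\sqcup\{\lend\}$ and $R=\{\bar c:c\in C\}\sqcup\{\blank,\rend\}$. For $c\in C$, $p\in P$ and $\nu\in P\sqcup\{*\}$, take states $q_0$, $\mathsf s_c$, $\mathsf t_c^p$, $\mathsf v_\nu$ facing right, and states $\mathsf u_c$ facing left. The rules, for $b,c\in C$, are
\begin{align*}
q_0\,\blank&\to(\xi_0,*)\,\mathsf v_*,\\
\mathsf v_\nu\,\blank&\to\mathsf u_{(0,\nu)}\,\rend,\\
b\,\mathsf u_c&\to\mathsf u_b\,\bar c,\\
\lend\,\mathsf u_c&\to\lend\,\mathsf s_c,\\
\mathsf s_b\,\bar c&\to b\,\mathsf s_c&&\text{if $[bc]\notin P$ and $[b]$ is not rejecting},\\
\mathsf s_b\,\bar c&\to b'\,\mathsf t^p_{c'}&&\text{if }[bc]=p\in P,\\
\mathsf t^p_b\,\bar c&\to b\,\mathsf t^p_c&&\text{if }[bc]\ne\mu(p),\\
\mathsf t^p_b\,\rend&\to b\,\mathsf v_p.
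\end{align*}
In the sixth rule $[b'c']=\mu(p)$, and $b',c'$ have the same second coordinates as $b,c$. A letter is called rejecting if it is active with the rejecting state of $M$. Let $F$ consist of the words $\mathsf s_by$ with $y\in R$ and $[b]$ rejecting. The right side of each rule determines its left side: in the sixth rule this is because $p$ is recorded, and the condition in the seventh separates it from the sixth. So we have defined a machine.

Consider the run from $\lend q_0\blank\blank\cdots$. We claim that if $M$ performs at least $t$ steps, then this run passes through
\[
\lend\,\mathsf s_{c_1}\,\bar c_2\cdots\bar c_{t+2}\,\rend\,\blank\,\blank\cdots,
\]
where $[c_1]\cdots[c_{t+2}]00\cdots$ is the configuration of $M$ after $t$ steps. For $t=0$, apply the first four rules in turn. Suppose that the claim holds for $t$ and that $M$ has not halted. The head moves right to the pair $p\in P$, and rewrites it. No later pair equals $\mu(p)$, because there is only one active letter. So the head continues to $\rend$, uses one $\blank$ to add $c_{t+3}=(0,p)$, and returns to $\lend$. This proves the claim.

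If $M$ has accepted after $t$ steps, the head instead arrives at a pair $\mathsf s_b\rend$, and the run stops. If $M$ has rejected, it arrives at a word of $F$. Every other run follows this one, except that it stops as soon as $q_0$ or some $\mathsf v_\nu$ faces a letter other than $\blank$. So every run stops if $M$ accepts, and some run rejects if and only if $M$ rejects.
\end{proof}

\begin{cor}\label{cor:undecidable}
Fix $2\le n\le k$, a Hausdorff topological abelian group $A$ and a nonzero $a\in A$. No algorithm decides, given an aperiodic $k$-graph $\Lambda$ with one vertex and $\phi\in Z^n(\Lambda,\ZZ)$, whether $\Theta^n[a\phi]=0$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:turing}(1) and (3), such an algorithm would separate the accepting machines from the rejecting ones.
\end{proof}

For finite $\Lambda$ and $A=\ZZ$, Theorem~\ref{thm:limit} says that each element of $\ker\Theta^n$ vanishes on some $p\Lambda$. Corollary~\ref{cor:undecidable} shows that there is no computable bound on $p$. For $\TT$ with its usual topology there may be no such $p$. Together with Remark~\ref{rmk:notlc}, this shows that discreteness is needed for both injectivity and surjectivity in Theorem~\ref{thm:limit}.

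\begin{cor}
Fix $2\le n\le k$. There are an aperiodic $k$-graph $\Lambda$ with one vertex and a class in $H^n(\Lambda,\TT)$ which is trivial in $\Hg^n(\Gg_\Lambda,\TT)$ but nontrivial in $H^n(p\Lambda,\TT)$ for every $p$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:turing}(2) and (3), the class of $(-1)^{\phi_M}=\exp(\pi i\phi_M)$ is trivial in $\Hg^n(\Gg_{\Lambda_M},\TT)$ if and only if $M$ does not reject. For each $p$, the Smith normal form of the coboundary matrix decides whether it is trivial in $H^n(p\Lambda_M,\TT)$. So the machines for which this happens for some $p$ form a recursively enumerable subset of those that do not reject. That subset must be proper.
\end{proof}

\begin{cor}
Fix $k\ge2$. Consider pairs consisting of an aperiodic $k$-graph $\Lambda$ with one vertex and a cocycle $\psi\in Z^2(\Lambda,\{\pm1\})$. No algorithm halts on exactly those pairs for which some isomorphism $C^*(\Lambda,c_\psi)\to C^*(\Lambda)$ carries diagonal onto diagonal. In particular, the existence of such an isomorphism is undecidable.
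\end{cor}
\begin{proof}
For a second-countable Hausdorff \'etale groupoid whose units with trivial isotropy are dense, the reduced twisted $C^*$-algebra and its diagonal determine the twisted groupoid up to isomorphism \cite[Section~4]{Ren08}. A twist isomorphic to the trivial one has a continuous multiplicative section, so its cocycle is a coboundary. Conversely, a coboundary gives an isomorphism fixing the diagonal. By \eqref{eq:model} and \eqref{eq:agree}, the required isomorphism therefore exists if and only if $\Theta^2[\psi]$ is trivial in $\Hg^2(\Gg_\Lambda,\TT)$. For $\Lambda=\Lambda_M$ and $\psi=(-1)^{\phi_M}$, this holds if and only if $M$ does not reject.
\end{proof}

\end{document}
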